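\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbf M}
\newcommand{\Cyc}{\mathcal Z}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Sqe}{Sq_e}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Minimax volumes of Steenrod squares]{Minimax volumes of Steenrod squares and clusters of disjoint balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a cohomology class $\alpha$ of the space of relative mod $2$ cycles in the unit $n$-ball, let $V(\alpha)$ be the minimax volume over the families of cycles that detect $\alpha$. Guth estimated $V$ for the iterated Steenrod squares of the fundamental class, with an unbounded ratio between the upper and the lower bound. We close this gap: his upper bound is sharp up to a factor depending only on $n$.

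As a consequence we find the minimax volume up to such a factor for every stable operation applied to the fundamental class, and up to a logarithmic factor for every cohomology class. The proof realizes the binary cluster manifolds of Hung and Karasev by disjoint balls whose radius has the largest possible order.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be the open unit ball of $\R^n$, let $1\le k\le n-1$, and put $m=n-k$. We consider continuous families of relative mod $2$ cycles of dimension $k$ in $B$, and ask how large the largest cycle of a topologically nontrivial family has to be. By Almgren's theorem (see~\cite{alm1962,guth2009}) the space $\Cyc$ of these cycles has the weak homotopy type of $K(\Z_2,m)$. Let $a\in H^m(\Cyc)$ be the fundamental class. All cohomology in this paper has coefficients $\Z_2$.

A family $F:X\to\Cyc$ \emph{detects} a class $\alpha$ if $F^*\alpha\ne0$. The \emph{minimax volume} of $\alpha$ is
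$$
V(\alpha)=\inf_{F\text{ detects }\alpha}\ \sup_{x\in X}\M(F(x)),
$$
where $\M$ is the mass, that is, the $k$-dimensional volume. The letters $c$ and $C$ stand for positive constants depending only on $n$, and they may change from line to line.

The order of $V$ for cup powers was found in~\cite{gro2003,guth2009}:

\begin{thm*}[Gromov, 2003; Guth, 2009]
For every $p\ge1$ one has $c\,p^{m/n}\le V(a^p)\le C\,p^{m/n}$.
\end{thm*}

This estimate was later refined to a Weyl law for hypersurfaces~\cite{lmn2018} and for $1$-cycles~\cite{guli2022,sta2024}. For $m\ge2$, however, the powers of $a$ form a small part of the cohomology. The rest is produced by Steenrod squares.

\begin{defn}
For a class $\gamma$ of degree $N\ge i$ put $\Sq_i\gamma=\Sq^{N-i}\gamma$. For a vector $l=(l_0,\ldots,l_{m-1})$ of nonnegative integers define the \emph{tower} $T_l$ and its \emph{weight} $v(l)$ by
$$
T_l=\Sq_0^{l_0}\Sq_1^{l_1}\cdots\Sq_{m-1}^{l_{m-1}}a,\qquad
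v(l)=\prod_{i=0}^{m-1}2^{\frac{m-i}{n-i}l_i},
$$
where $\Sq_i^{l_i}$ is the $l_i$-fold iterate of $\Sq_i$.
\end{defn}

By Serre's theorem~\cite{ser1953} the ring $H^*(K(\Z_2,m))$ is polynomial on the towers with $l_0=0$. Since $\Sq_0$ is the cup square, the products of distinct towers form an additive basis of this ring. The minimax volumes of towers are the subject of~\cite[Theorem~2]{guth2009}:

\begin{thm*}[Guth, 2009]
For every $\epsilon\in(0,1)$ there is $c(n,\epsilon)>0$ such that for all $l$
\begin{equation}
\label{guth-bounds}
c(n,\epsilon)\prod_{i=0}^{m-1}(2-\epsilon)^{\frac{m-i}{n-i}l_i}\le V(T_l)\le C\,v(l).
\end{equation}
\end{thm*}

This theorem leaves open whether one can put $\epsilon=0$, that is, whether the families constructed by Guth are optimal up to a constant. We know of no later improvement of (\ref{guth-bounds}). The related questions on families of packings are discussed in~\cite{gro2020}.

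In this paper we give a positive answer (Theorem~\ref{towers} in Section~\ref{towers-sec}):
$$
c\,v(l)\le V(T_l)\le C\,v(l).
$$
Only the lower bound is new. The upper bound of (\ref{guth-bounds}) is used as a cited result.

We start from the idea that Karasev~\cite{kar2010} applied to $k$-regular embeddings. He replaced the configuration space of $q=2^l$ points by a manifold of binary clusters, introduced by Hung~\cite{hung1990}. Its topology is governed by iterated external Steenrod squares, while the distances inside a cluster can be chosen to suit the geometric problem. In~\cite{kar2010} the points of a cluster are exponentially close in $l$, and the exponent is of no importance. For volumes of cycles it is the whole question. We show that the clusters built from $i$-dimensional spheres can be placed in the unit $n$-cube with all distances at least $c\,q^{-1/(n-i)}$, which is the best possible order (Lemma~\ref{packing}).

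A recursive construction that loses a constant factor after every few levels of the binary tree leads to an error like the one in (\ref{guth-bounds}). We lose a constant only $n-i$ times, whatever the depth of the tree. This is made possible by a way to fold a thin plate into an arbitrary ellipsoid, continuously in the ellipsoid.

In Section~\ref{cycles-sec} we recall the needed facts about cycles, and in Section~\ref{clusters-sec} we state the packing lemma. In Sections~\ref{ext-sq-sec} and~\ref{towers-sec} we deduce the lower bound from it. This deduction follows Guth's method, and we give it in full.

Sections~\ref{folding-sec} and~\ref{packing-proof-sec} contain the new geometric part: the folding construction and the proof of the packing lemma.

In Section~\ref{all-classes-sec} we treat arbitrary classes. We find $V(\alpha)$ up to a constant factor when $\alpha$ is a polynomial of bounded degree in the towers, and up to a power of $\log V(\alpha)$ in general (Theorem~\ref{all-classes}). The exact logarithmic factor is not determined here.

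\section{Spaces of cycles}
\label{cycles-sec}

By a \emph{chain} we mean a flat chain mod $2$ of finite mass in the closure of $B$, see~\cite{fle1966}. Equalities of chains are understood modulo flat chains supported in $\partial B$, and a \emph{cycle} is a chain with zero boundary in this sense. We write $\M(z,U)$ for the mass of $z$ in an open set $U$, and $\M(z)=\M(z,B)$. The flat distance between $k$-cycles $z$ and $z'$ is the infimum of the masses of the chains bounded by $z+z'$.

We use three standard facts. The mass is lower semicontinuous in the flat distance. A cycle $z$ of dimension less than $n$ bounds a chain of mass at most $C\M(z)$. The only nonzero $n$-cycle is $[B]$.

\begin{defn}
A \emph{family} is a continuous map $F:X\to\Cyc$ of a compact polyhedron such that $\M(F(x))$ is bounded on $X$.
\end{defn}

Let us recall Almgren's description of the class $a$, see~\cite{alm1962,guth2009}. Given a small $\delta>0$, triangulate $X$ finely enough. Filling cycles skeleton by skeleton, we assign to each simplex $\sigma$ with $\dim\sigma\le m$ a chain $\phi(\sigma)$ of dimension $k+\dim\sigma$ so that $\phi=F$ on the vertices, and
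$$
\partial\phi(\sigma)=\phi(\partial\sigma),\qquad \M(\phi(\sigma))<\delta\quad\text{for }\dim\sigma\ge1.
$$
Then for every simplicial $m$-cycle $\Sigma$ we have
\begin{equation}
\label{almgren}
\phi(\Sigma)=\langle F^*a,\Sigma\rangle\,[B].
\end{equation}
In particular $(F+F')^*a=F^*a+F'^*a$ for two families with the same domain.

The sets on which the mass is bounded from above are closed, while the arguments with cohomology need open sets. So we say that a class \emph{vanishes near} a closed set if it restricts to zero on some neighborhood of this set.

\begin{defn}
A class $\alpha$ \emph{vanishes up to volume $v$} if for every family $F:X\to\Cyc$ the class $F^*\alpha$ vanishes near $\{x\in X:\M(F(x))\le v\}$.
\end{defn}

Clearly, this property implies $V(\alpha)\ge v$. The following lemma is the classical positivity of the width; the argument is from~\cite{gro1983}.

\begin{lem}
\label{width}
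The class $a$ vanishes up to some volume $v_0=v_0(n)>0$.
\end{lem}

\begin{proof}
Let $S=\{x:\M(F(x))\le v_0\}$. Take a small $\delta\le v_0$ and a triangulation as above, so fine that $F$ varies by less than $\delta$ on each simplex. The union $N$ of the closed simplices meeting $S$ is a neighborhood of $S$. For each vertex $x$ of $N$ the cycle $F(x)$ bounds a chain $\psi(x)$ of mass at most $Cv_0$.

Proceed by induction on the dimension of a simplex $\sigma\subset N$. The chain $\phi(\sigma)+\psi(\partial\sigma)$ is a cycle of mass at most $Cv_0$. If $\dim\sigma<m$, we fill it by a chain $\psi(\sigma)$ of mass at most $Cv_0$. If $\dim\sigma=m$, it is an $n$-cycle, and it is zero provided $Cv_0<\vol B$. Hence $\phi(\Sigma)=\psi(\partial\Sigma)=0$ for every $m$-cycle $\Sigma$ in $N$, and $F^*a|_N=0$ by (\ref{almgren}).
\end{proof}

\begin{defn}
For an open ball $D\subseteq B$ of radius $r$ and a cycle $z$, denote by $z_D$ the image of the restriction of $z$ to $D$ under the positive homothety taking $D$ onto $B$. Thus $\M(z_D)=r^{-k}\M(z,D)$.
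\end{defn}

\begin{lem}
\label{restriction}
Let $F:X\to\Cyc$ be a family, and let a ball $D(x)\subseteq B$ depend continuously on $x\in X$. Then $x\mapsto F(x)_{D(x)}$ is a family homotopic to $F$.
\end{lem}

\begin{proof}
Write the homothety of $D$ as $y\mapsto\lambda y-b$. The inclusion $D\subseteq B$ means $\|b\|+1\le\lambda$, where $\|\cdot\|$ is the Euclidean norm. So the admissible pairs $(\lambda,b)$ form a convex set, and all their homotheties keep $\partial B$ outside $B$.

Restricting fillings, we see that $z\mapsto z_D$ is $\lambda^{k+1}$-Lipschitz. The homotopy formula, applied to the segment between two homotheties, bounds the distance between $z_D$ and $z_{D'}$ by
$$
C\max(\lambda,\lambda')^k\left(|\lambda-\lambda'|+\|b-b'\|\right)\M(z).
$$
Hence $z_D$ is continuous in $(z,D)$ on the cycles of bounded mass. It remains to move the pair $(\lambda,b)$ of $D(x)$ linearly to $(1,0)$.
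\end{proof}

\section{Clusters of disjoint balls}
\label{clusters-sec}

From now on $|\cdot|$ denotes the maximum norm in a coordinate space, and $S^i$ is the Euclidean unit sphere of $\R^{i+1}$. In this section and in Sections~\ref{ext-sq-sec}--\ref{packing-proof-sec} the number of levels of a tree is denoted by $l$ or $s$; it is an integer, not a vector.

\begin{defn}
Two sequences $u,u'\in(S^i)^l$ are \emph{opposite} if there is an index $t$ such that $u_j=u'_j$ for all $j<t$ and $u_t=-u'_t$.
\end{defn}

Put $q=2^l$, and assign a vector of $S^i$ to every inner node of the full binary tree of depth $l$. A leaf determines a sequence in $(S^i)^l$: read the vectors along the path from the root, changing the sign at each node where the path turns right. We obtain $q$ pairwise opposite sequences and call them a \emph{cluster}.

The clusters are parametrized by $(S^i)^{q-1}$, and the Sylow $2$-subgroup of the symmetric group acts on this manifold by automorphisms of the tree. This is the manifold $\mathring Q_q(\R^{i+1})$ of~\cite[Section~3]{kar2010}. There it is placed in the configuration space, up to scale, by the map $u\mapsto\sum_t3^{-t}u_t$. We need a much more economical placement.

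\begin{lem}
\label{packing}
Let $0\le i<n$ and $l\ge0$. There is a continuous map $f:(S^i)^l\to[0,1]^n$ such that
$$
|f(u)-f(u')|\ge c\,2^{-l/(n-i)}
$$
for all opposite $u$ and $u'$.
\end{lem}

The proof is given in Section~\ref{packing-proof-sec}, after we have derived the estimate for towers.

\begin{rem}
The order of this bound cannot be improved. Let $i,l\ge1$, and suppose that $f$ separates opposite sequences by $\delta$. Take the first $i$ coordinates of the $q$ points of a cluster and subtract their mean. This gives an equivariant map from $\mathring Q_q(\R^{i+1})$ to the sum of $i$ copies of the standard $(q-1)$-dimensional representation. The corresponding Euler class mod $2$ is nonzero by~\cite[Lemma~3.6]{kar2010}, so the map has a zero. Thus some cluster lies in an $(n-i)$-dimensional section of the cube parallel to the coordinate axes, and $q\le(1+1/\delta)^{n-i}$. For $i=0$ the last inequality is obvious.
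\end{rem}

\section{External Steenrod squares}
\label{ext-sq-sec}

We recall the construction from~\cite[Ch.~VII]{step1962}, see also~\cite[Section~6]{kar2010}. A class $\gamma\in H^N(Y)$ has the external square
$$
\Sqe\gamma\in H^{2N}\left((Y\times Y\times S^i)/\Z_2\right),
$$
where $\Z_2$ interchanges the copies of $Y$ and acts antipodally on the sphere. It is natural in $Y$. If $\gamma$ comes from $H^N(Y,U)$, then $\Sqe\gamma$ comes from the cohomology relative to $((U\times Y\cup Y\times U)\times S^i)/\Z_2$. For $N\ge i$ the restriction of $\Sqe\gamma$ to the diagonal $Y\times\R P^i$ is
\begin{equation}
\label{diagonal}
\sum_{t=0}^i\Sq_t\gamma\times\omega^t,
\end{equation}
where $\omega$ is the class of a hyperplane in $\R P^i$.

The next lemma handles one level of the tree. It is a form of Guth's vanishing lemma~\cite{guth2009}.

\begin{lem}
\label{one-level}
Let $Y$ be a compact polyhedron and $\gamma\in H^N(Y)$ with $N\ge i$. Suppose that the pullback of $\gamma$ vanishes near a closed set $A\subseteq Y\times S^i$. Then the set
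$$
A'=\{y\in Y:\text{ for every }u\in S^i,\ (y,u)\in A\text{ or }(y,-u)\in A\}
$$
is closed, and $\Sq_i\gamma$ vanishes near $A'$.
\end{lem}

\begin{proof}
The set $A'$ is an intersection of closed sets. Put $W=Y\times S^i$, let $\pi:W\to Y$ be the projection, and let $\tau(y,u)=(y,-u)$. Choose an open set $U\supseteq A$ on which $\pi^*\gamma$ is zero. Since $S^i$ is compact,
$$
Y'=\{y\in Y:\{y\}\times S^i\subseteq U\cup\tau U\}
$$
is an open neighborhood of $A'$. The equivariant map
$$
Y'\times S^i\to W\times W\times S^i,\qquad w=(y,u)\mapsto(w,\tau w,u),
$$
takes values in $(U\times W\cup W\times U)\times S^i$. Therefore $\Sqe(\pi^*\gamma)$ pulls back to zero on $Y'\times\R P^i$. The composition of this map with $\pi\times\pi\times\mathrm{id}$ is the diagonal, so the same pullback is given by (\ref{diagonal}). Its coefficient of $\omega^i$ is $\Sq_i\gamma|_{Y'}$.
\end{proof}

\section{Minimax volumes of towers}
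\label{towers-sec}

\begin{lem}
\label{iterate}
Let $0\le i<m$ and $l\ge0$. If a class $\alpha$ of degree at least $m$ vanishes up to volume $v$, then $\Sq_i^l\alpha$ vanishes up to volume
$$
c\,2^{\frac{m-i}{n-i}l}\,v.
$$
\end{lem}

\begin{proof}
After a rescaling, Lemma~\ref{packing} gives open balls $D(u)\subset B$ of radius $r=c\,2^{-l/(n-i)}$. They depend continuously on $u\in(S^i)^l$, and $D(u)\cap D(u')=\emptyset$ for opposite $u$ and $u'$.

Let $F:X\to\Cyc$ be a family. Put $Y_t=X\times(S^i)^t$ for $0\le t\le l$, and let $\gamma_t$ be the pullback of $F^*\alpha$ to $Y_t$. By Lemma~\ref{restriction}, the family $(x,u)\mapsto F(x)_{D(u)}$ on $Y_l$ pulls $\alpha$ back to $\gamma_l$. Hence $\gamma_l$ vanishes near the closed set
$$
A_l=\{(x,u)\in Y_l:\M(F(x),D(u))\le r^kv\}.
$$
Define $A_{t-1}=A_t'\subseteq Y_{t-1}$ as in Lemma~\ref{one-level}, for $t=l,\ldots,1$. By that lemma and descending induction, $\Sq_i^{l-t}\gamma_t$ vanishes near $A_t$. In particular $F^*\Sq_i^l\alpha$ vanishes near $A_0$.

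Suppose that $x\notin A_0$. Then there is $u_1$ such that both points $(x,\pm u_1)$ are outside $A_1$. Each of them in turn extends by some pair of antipodal vectors to two points outside $A_2$, and so on. We arrive at a cluster of $2^l$ sequences $u$ with $(x,u)\notin A_l$. Their balls are disjoint, so
$$
\M(F(x))>2^lr^kv=c\,2^{l-\frac{kl}{n-i}}v=c\,2^{\frac{m-i}{n-i}l}v.
$$
Thus $A_0$ contains all $x$ for which $\M(F(x))$ is at most the last number.
\end{proof}

\begin{thm}
\label{towers}
For every vector $l=(l_0,\ldots,l_{m-1})$ the tower $T_l$ vanishes up to volume $c\,v(l)$. Consequently
$$
c\,v(l)\le V(T_l)\le C\,v(l).
$$
\end{thm}

\begin{proof}
Start with Lemma~\ref{width} and apply Lemma~\ref{iterate} with $l_i$ levels for $i=m-1,\ldots,0$. There are only $m<n$ applications, so the resulting constant depends only on $n$. The upper bound is the one in (\ref{guth-bounds}).
\end{proof}

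\section{Folding a plate into an ellipsoid}
\label{folding-sec}

Folding a long rectangle back and forth into a shorter one is a familiar construction, see for example~\cite{guth2007}. We have to fold into an ellipsoid that varies in a family. Its principal axes cannot be chosen continuously, so we use the triangular decomposition instead, and let the successive layers slide to follow the shear.

When two points of the domain of a map $\phi$ are under consideration, $\Delta\phi$ denotes the difference of the values of $\phi$ at these points. We begin with the planar case.

\begin{lem}
\label{snake}
Put $\kappa=4000$. For $\lambda\ge1$ there are maps $\gamma=(\gamma_1,\gamma_2):[0,\infty)\times[0,1]\to\R^2$, jointly continuous in $\lambda$ and the argument $(t,h)$, such that:

\textup{(a)} $0\le\gamma_1\le2\kappa\lambda$ and $|\gamma_2(t,h)-\kappa t/\lambda|\le2\kappa$;

\textup{(b)} if $|\Delta\gamma_2|<1$ for two points, then $|\Delta\gamma|\ge|\Delta(t,h)|$.
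\end{lem}

\begin{proof}
Put $R=1000$. Let $\zeta(s)$, $s\ge0$, be the following $C^1$ curve of unit speed. It starts at the origin, runs a distance $\lambda$ to the right, rises along a semicircle of radius $R$, runs a distance $\lambda$ to the left, rises along the next semicircle, and so on. Its first coordinate lies in $[-R,\lambda+R]$. Its height is nondecreasing and grows by $2R$ over each length $\lambda+\pi R$. With $\nu$ the left unit normal of $\zeta$, put
$$
\Phi(s,h)=\zeta(s)+h\nu(s),\qquad
\gamma(t,h)=2\Phi\left((1+\pi R/\lambda)t,\,h\right)+(2R+2,0).
$$
Continuity is clear. We have $0\le\gamma_1\le2\lambda+4R+4$ and $|\gamma_2-4Rt/\lambda|\le4R+2$, which gives (a).

Suppose that the heights of $\Phi(s,h)$ and $\Phi(s',h')$ differ by less than $1$, where $s\le s'$. Then $\zeta$ rises by less than $3$ on $[s,s']$, and this arc meets at most two semicircles. A piece of a semicircle that turns through an angle $\theta$ rises by at least $2R\sin^2(\theta/2)$. So each piece has $\theta<1/10$, and the tangent of $\zeta$ turns by less than $1/5$ on $[s,s']$.

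The columns of the derivative of $\Phi$ are $(1-h\varkappa)\zeta'$ and $\nu$, where the curvature satisfies $|\varkappa|\le1/R$. Hence on $[s,s']\times[0,1]$ this derivative differs from a fixed rotation by less than $1/4$ in the Euclidean operator norm. Integrating along the segment between the two points, we get $\|\Delta\Phi\|\ge\frac34\|\Delta(s,h)\|$, and therefore $|\Delta\Phi|\ge\frac12|\Delta(s,h)|$. Since $1+\pi R/\lambda\ge1$, this implies (b).
\end{proof}

\begin{defn}
Let $\mathcal L_d$ be the space of upper triangular $d\times d$ matrices $L$ with positive diagonal and Euclidean operator norm at most $1$. Denote by $E_L$ the image under $L$ of the closed Euclidean unit ball of $\R^d$, and put $w_L=\det L$.
\end{defn}

By the Cholesky decomposition, $L\mapsto E_L$ is a homeomorphism of $\mathcal L_d$ onto the space of nondegenerate origin-centered ellipsoids contained in the unit ball. The semiaxes of $E_L$ are at most $1$ and their product is $w_L$. Hence
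\begin{equation}
\label{inradius}
E_L\text{ contains the Euclidean ball of radius }w_L\text{ about the origin.}
\end{equation}

\begin{lem}
\label{folding}
For every $d\ge1$ there are a constant $C_d\ge1$ and maps
$$
g_L:[0,1]^{d-1}\times[0,w_L]\to C_dE_L\qquad(L\in\mathcal L_d),
$$
jointly continuous in $L$ and the argument, such that for all points $p,p'$ of the domain
$$
|g_L(p)-g_L(p')|\ge\min\{w_L,|p-p'|\}.
$$
\end{lem}

\begin{proof}
For $d=1$ take the inclusion $[0,w_L]\subset E_L$. For $d\ge2$ write
$$
L=\begin{pmatrix}L'&b\\0&\eta\end{pmatrix},\qquad w=w_L,\qquad w'=w_{L'}.
$$
Then $L'\in\mathcal L_{d-1}$, $|b|\le1$, $0<\eta\le1$, and $w=\eta w'$. Take the map $\gamma$ of Lemma~\ref{snake} with $\lambda=1/\eta$, and put $\Gamma(t,h)=w\gamma(t/w,h/w)$ on $[0,1]\times[0,w]$. It satisfies
\begin{equation}
\label{snake-a}
0\le\Gamma_1\le2\kappa w',\qquad|\Gamma_2-\kappa\eta t|\le2\kappa w,
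\end{equation}
\begin{equation}
\label{snake-b}
|\Delta\Gamma_2|<w\quad\Longrightarrow\quad|\Delta\Gamma|\ge|\Delta(t,h)|.
\end{equation}
For $(x,t,h)\in[0,1]^{d-2}\times[0,1]\times[0,w]$ define
$$
g'(x,t,h)=g_{L'}\left(x,\frac{\Gamma_1(t,h)}{2\kappa}\right),\qquad
g_L(x,t,h)=\left(4\kappa^2g'(x,t,h)+\kappa tb,\ \Gamma_2(t,h)\right).
$$
These maps are well defined by (\ref{snake-a}), and they are continuous in all the variables.

To locate the image, write
$$
g_L=4\kappa^2(g',0)+\kappa t\,(b,\eta)+(0,\Gamma_2-\kappa\eta t).
$$
The first summand lies in $4\kappa^2C_{d-1}E_L$, because $E_{L'}\times\{0\}\subseteq E_L$. The second lies in $\kappa E_L$, because $(b,\eta)$ is a column of $L$. The third lies in $2\kappa E_L$ by (\ref{snake-a}) and (\ref{inradius}). So we may take $C_d=4\kappa^2C_{d-1}+3\kappa$.

Now take two points, and put $\delta=|\Delta g_L|$ and $\rho=|\Delta(x,t,h)|$. Assuming $\delta<w$, we must prove $\rho\le\delta$. We have $|\Delta\Gamma_2|\le\delta<w$. By (\ref{snake-a}) this gives $\kappa\eta|\Delta t|\le5\kappa w$, that is, $|\Delta t|\le5w'$. The first $d-1$ coordinates of $g_L$ give
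$$
4\kappa^2|\Delta g'|\le\delta+\kappa|\Delta t|\le6\kappa w'.
$$
In particular $|\Delta g'|<w'$, and the inductive hypothesis yields
$$
\max\left\{|\Delta x|,\frac{|\Delta\Gamma_1|}{2\kappa}\right\}\le|\Delta g'|\le\frac{\delta+\kappa\rho}{4\kappa^2}.
$$
Therefore both $|\Delta x|$ and $|\Delta\Gamma_1|$ are at most $(\delta+\rho)/2$. Finally, by (\ref{snake-b}),
$$
\rho\le\max\{|\Delta x|,|\Delta\Gamma_1|,|\Delta\Gamma_2|\}\le\max\left\{\frac{\delta+\rho}2,\ \delta\right\},
$$
and so $\rho\le\delta$.
\end{proof}

\section{Proof of Lemma~\ref{packing}}
\label{packing-proof-sec}

We first realize a cluster of depth $s$ by $2^s$ separated sheets of codimension one in the $(i+1)$-cube. Each sheet will have room for a further configuration. The successive bisections used below are those of Gromov's proof of the waist theorem~\cite{gro2003}.

\begin{lem}
\label{sheets}
For every $i\ge0$ there is $c_i\in(0,1)$ with the following property. For every $s\ge0$ there is a continuous map $G:(S^i)^s\times[0,1]^i\to[0,1]^{i+1}$ such that:

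\textup{(a)} $|G(u,x)-G(u,x')|\ge c_i\min\{2^{-s},|x-x'|\}$ for all $u,x,x'$;

\textup{(b)} $|G(u,x)-G(u',x')|\ge c_i2^{-s}$ for all opposite $u,u'$ and all $x,x'$.
\end{lem}

\begin{proof}
Put $d=i+1$, and let $K_\emptyset$ be the closed Euclidean unit ball of $\R^d$. Given $K_{u_1,\ldots,u_{t-1}}$ and $u_t\in S^i$, cut the body by the unique hyperplane orthogonal to $u_t$ that bisects its volume. Let $K_{u_1,\ldots,u_t}$ be the half into which $u_t$ points. In this way we get convex bodies $K_u$ of volume $2^{-s}\vol K_\emptyset$, depending continuously on $u\in(S^i)^s$. For opposite $u$ and $u'$ the bodies $K_u$ and $K_{u'}$ lie on different sides of a hyperplane.

Let $y_u+E_u$ be the ellipsoid of maximal volume in $K_u$, with center $y_u$. By John's theorem (see~\cite{ball1997}) it is unique and $K_u\subseteq y_u+dE_u$. Uniqueness and compactness show that it depends continuously on $u$. Since $E_u$ is symmetric and has a translate in $K_\emptyset$, it lies in $K_\emptyset$. So $E_u=E_{L(u)}$ for a continuous map $u\mapsto L(u)\in\mathcal L_d$. Comparing volumes, we get
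$$
w_{L(u)}\ge d^{-d}2^{-s}.
$$
Using Lemma~\ref{folding}, put
$$
G_0(u,x)=y_u+\frac1{2C_d}\,g_{L(u)}(x,0).
$$
The inequality of that lemma gives (a) for $G_0$. The point $G_0(u,x)$ lies in $y_u+\frac12E_u$. By (\ref{inradius}), the Euclidean ball of radius $w_{L(u)}/2$ about this point is contained in $K_u$. This gives (b) for $G_0$. It remains to compose $G_0$ with the homothety from $[-1,1]^d$ to $[0,1]^d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{packing}]
Put $s=\lceil l/(n-i)\rceil$, and take $G$ from Lemma~\ref{sheets}. We define maps
$$
f_j:(S^i)^{js}\to[0,1]^{i+j},\qquad j=0,\ldots,n-i,
$$
which separate opposite sequences by at least $c_i^{\,j}2^{-s}$. Let $f_0$ be the constant $0$. For $j\ge1$ write a sequence as $(u,v)\in(S^i)^s\times(S^i)^{(j-1)s}$, and put
$$
f_j(u,v)=(G(u,x),y),\qquad\text{where }f_{j-1}(v)=(x,y)\in[0,1]^i\times[0,1]^{j-1}.
$$

Let $(u,v)$ and $(u',v')$ be opposite. If $u$ and $u'$ are opposite, the required estimate follows from part (b) of Lemma~\ref{sheets}. Otherwise $u=u'$, and $v,v'$ are opposite. By induction one of $|y-y'|$ and $|x-x'|$ is at least $c_i^{\,j-1}2^{-s}$. In the first case we are done, and in the second we apply part (a).

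Finally, extend a sequence of length $l$ to length $(n-i)s$ by appending a fixed vector of $S^i$ several times, and apply $f_{n-i}$. Opposite sequences stay opposite, so their images are at distance at least
$$
c_i^{\,n-i}2^{-s}\ge\tfrac12c_i^{\,n-i}2^{-l/(n-i)}.\qedhere
$$
\end{proof}

\section{Arbitrary cohomology classes}
\label{all-classes-sec}

In this section $l$ is again a vector, and all classes are homogeneous. The ring $\mathcal A=H^*(K(\Z_2,m))$ is a Hopf algebra generated by primitive elements. Its space $P$ of primitive elements consists of the values of stable operations on $a$, and the towers form a basis of $P$. We first show that cancellation between towers cannot increase the order of the minimax volume.

\begin{lem}
\label{primitive}
If the tower $T_l$ occurs in the expansion of $\pi\in P$, then $V(\pi)\le Cv(l)$.
\end{lem}

\begin{proof}
Put $h_j=l_0+\dots+l_{j-1}$ for $j=1,\ldots,m$. The identity $\deg\Sq_i^t\gamma-i=2^t(\deg\gamma-i)$ shows that $\deg T_l=\sum_j2^{h_j}$. So the towers of degree $N$ correspond to the partitions of $N$ into $m$ powers of two. The largest part lies between $N/m$ and $N$, so by induction on $m$ the number of such partitions is at most a constant $D=D(m)$.

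Let $\sigma_l$ be the sum of the distinct monomials obtained from $x_1^{2^{h_1}}\cdots x_m^{2^{h_m}}$ by permuting the variables, where $\deg x_j=1$. The substitution $a\mapsto x_1\cdots x_m$ identifies $P$, as a module over the Steenrod algebra, with the span of the $\sigma_l$, see~\cite[Section~1.6]{sch1994}. So the $\sigma_l$ form a second basis of $P$. We prove the lemma for this basis first.

Recall from~\cite{mil1958} that the operation $\Sq(r_1,r_2,\ldots)$ acts on polynomials by substituting $x_j\mapsto x_j+\sum_{t\ge1}x_j^{2^t}\xi_t$ and taking the coefficient of $\xi_1^{r_1}\xi_2^{r_2}\cdots$. Apply $\theta=\Sq(2^{h_2},\ldots,2^{h_m})$ to a monomial $\prod_jx_j^{2^{e_j}}$ of degree $N=\deg T_l$. The result is the sum of $\prod_jx_j^{2^{e_j+t(j)}}$ over the maps $t:\{1,\ldots,m\}\to\{0,\ldots,m-1\}$ such that
$$
\sum_{j:\,t(j)=s}2^{e_j}=2^{h_{s+1}}\qquad(s=0,\ldots,m-1).
$$
The equation for $s=0$ follows from the others by comparing degrees. Every such $t$ is surjective, hence bijective, and $e_j=h_{t(j)+1}$. Thus $\theta$ annihilates all $\sigma_{l'}$ of degree $N$ with $l'\ne l$, and
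$$
\theta\sigma_l=\sigma_{l^+},\qquad l^+=l+(0,1,\ldots,1).
$$
The degree of $\sigma_{l^+}$ is a sum of $m$ distinct powers of two, so it has only one partition into $m$ powers of two. Hence $\sigma_{l^+}=T_{l^+}$. If $\sigma_l$ occurs in $\pi$, then $\theta\pi=T_{l^+}$, and every family detecting $T_{l^+}$ detects $\pi$. Therefore
\begin{equation}
\label{sigma-bound}
V(\pi)\le V(T_{l^+})\le Cv(l)\qquad\text{whenever $\sigma_l$ occurs in $\pi$.}
\end{equation}

To return to towers, write $T_l=\sum_{l'}\Theta_{ll'}\sigma_{l'}$ in degree $N$. If $\Theta_{ll'}\ne0$, then Theorem~\ref{towers} and (\ref{sigma-bound}) give $v(l)\le\Lambda v(l')$ with a constant $\Lambda=\Lambda(n)\ge1$. By the Cayley--Hamilton theorem $\Theta^{-1}$ is a polynomial in $\Theta$ of degree less than $D$. So $(\Theta^{-1})_{l'l}\ne0$ implies $v(l')\le\Lambda^Dv(l)$. If $T_l$ occurs in $\pi$, then some $\sigma_{l'}$ with $(\Theta^{-1})_{l'l}\ne0$ occurs in $\pi$, and (\ref{sigma-bound}) finishes the proof.
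\end{proof}

\begin{defn}
Expand a nonzero class $\alpha$ of positive degree in the basis of products of distinct towers. The weight of such a product is the largest weight of its factors. Denote by $v(\alpha)$ the smallest weight of a product occurring in $\alpha$, and by $p(\alpha)$ the largest number of factors in a product occurring in $\alpha$.
\end{defn}

\begin{thm}
\label{all-classes}
For every nonzero class $\alpha$ of positive degree
$$
c\,v(\alpha)\le V(\alpha)\le C\,v(\alpha)\min\left\{p(\alpha),\ (1+\log_2v(\alpha))^m\right\}.
$$
In particular, $c\,v(\alpha)\le V(\alpha)\le C\,v(\alpha)$ if $\alpha$ is obtained from $a$ by a stable operation.
\end{thm}

\begin{proof}
Put $v=v(\alpha)$. Every product occurring in $\alpha$ has a factor of weight at least $v$, so the lower bound follows from Theorem~\ref{towers}.

Let $P_1\subset P$ be spanned by the towers of weight greater than $v$, and let $J$ be the ideal generated by $P_1$. Squaring a tower increases its weight. So $J$ is spanned by the products of distinct towers that have a factor in $P_1$, and $\alpha\notin J$.

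There are finitely many homogeneous elements in $P\setminus P_1$. By Lemma~\ref{primitive} each of them is detected by a family with masses at most $Cv$. Let $F:X\to\Cyc$ be the disjoint union of these families and of one more point, mapped to the zero cycle. Consider the families
$$
F_N:X^N\to\Cyc,\qquad F_N(x_1,\ldots,x_N)=F(x_1)+\dots+F(x_N).
$$
Their masses are at most $CNv$. The additivity of $a$ shows that $F_N^*$ is the iterated coproduct of $\mathcal A$ followed by $(F^*)^{\otimes N}$.

The kernels $I_N$ of $F_N^*$ decrease and stabilize in each degree. The coproduct maps $I_{2N}$ into $I_N\otimes\mathcal A+\mathcal A\otimes I_N$, so $I=\bigcap_NI_N$ is a Hopf ideal. We claim that $I$ equals the ideal $I'$ generated by $I\cap P$. Indeed, $\mathcal A$ is the restricted enveloping algebra of $P$, and $\mathcal A/I'$ is that of $P/(I\cap P)$. By~\cite[Theorem~6.11]{mimo1965} the primitive elements of $\mathcal A/I'$ are exactly the elements of $P/(I\cap P)$. A nonzero element of lowest degree in $I/I'$ would be primitive, hence represented by an element of $I\cap P$, which is impossible.

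By the choice of $F$ we have $I\cap P\subseteq P_1$. So $I\subseteq J$, and $F_N^*\alpha\ne0$ for some $N$. Take the least such $N$; it remains to bound it.

By Theorem~\ref{towers} the family $F$ annihilates all towers of weight greater than $Cv$. Since $\frac{m-i}{n-i}\ge\frac1n$, the number of the remaining towers is at most $C(1+\log_2v)^m$. So every product in $\alpha$ that is not annihilated by $F_N^*$ has at most
$$
p=\min\left\{p(\alpha),\ C(1+\log_2v)^m\right\}
$$
factors. Each factor $T$ pulls back to $\sum_j\mathrm{pr}_j^*F^*T$. Thus every nonzero K\"unneth component of $F_N^*\alpha$ has positive degree in at most $p$ of the copies of $X$, and has the unit class in the others. Take one such component and restrict the other copies to the point with the zero cycle. The component stays nonzero, so $N\le p$ by minimality.
\end{proof}

\begin{rem}
For $m\ge2$ some power of the logarithm is needed in Theorem~\ref{all-classes}. Let $v\ge2$. For each $0\le l_1\le\log_2v$ choose $l_0$ so that the weight of $(l_0,l_1,0,\ldots,0)$ lies in $[v,2v]$. Let $\alpha$ be the product of these $p>\log_2v$ towers, so that $v(\alpha)\le2v$. Following Gromov's argument for cup powers, fix $p$ disjoint balls of radius $r=c\,p^{-1/n}$. If the masses in a family are at most $c\,pr^kv$, then each cycle has mass at most $c\,r^kv$ in one of the balls. By Lemma~\ref{restriction} and Theorem~\ref{towers}, the parameter space is covered by $p$ open sets, with the $j$-th tower vanishing on the $j$-th set. Then $\alpha$ is not detected, and hence $V(\alpha)\ge c\,v(\log_2v)^{m/n}$.

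We do not know whether the minimax volume of a product of distinct towers is always comparable to the sum of their weights.
\end{rem}

\begin{thebibliography}{99}

\bibitem{alm1962}
F.~J.~Almgren. The homotopy groups of the integral cycle groups. \emph{Topology}, 1 (1962), 257--299.

\bibitem{ball1997}
K.~Ball. An elementary introduction to modern convex geometry. In \emph{Flavors of Geometry}, Cambridge University Press, 1997, 1--58.

\bibitem{fle1966}
W.~H.~Fleming. Flat chains over a finite coefficient group. \emph{Trans. Amer. Math. Soc.}, 121 (1966), 160--186.

\bibitem{gro1983}
M.~Gromov. Filling Riemannian manifolds. \emph{J. Differential Geom.}, 18 (1983), 1--147.

\bibitem{gro2003}
M.~Gromov. Isoperimetry of waists and concentration of maps. \emph{Geom. Funct. Anal.}, 13 (2003), 178--215.

\bibitem{gro2020}
M.~Gromov. Morse spectra, homology measures, spaces of cycles and parametric packing problems. In \emph{What's Next? The Mathematical Legacy of William P. Thurston}, Princeton University Press, 2020.

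\bibitem{guth2007}
L.~Guth. The width-volume inequality. \emph{Geom. Funct. Anal.}, 17 (2007), 1139--1179.

\bibitem{guth2009}
L.~Guth. Minimax problems related to cup powers and Steenrod squares. \emph{Geom. Funct. Anal.}, 18 (2009), 1917--1987.

\bibitem{guli2022}
L.~Guth, Y.~Liokumovich. Parametric inequalities and Weyl law for the volume spectrum. arXiv preprint, 2022.

\bibitem{hung1990}
Nguyen H.~V.~Hung. The mod 2 equivariant cohomology algebras of configuration spaces. \emph{Pacific J. Math.}, 143 (1990), 251--286.

\bibitem{kar2010}
R.~N.~Karasev. Regular embeddings of manifolds and topology of configuration spaces. arXiv preprint, 2010.

\bibitem{lmn2018}
Y.~Liokumovich, F.~C.~Marques, A.~Neves. Weyl law for the volume spectrum. \emph{Ann. of Math.}, 187 (2018), 933--961.

\bibitem{mil1958}
J.~Milnor. The Steenrod algebra and its dual. \emph{Ann. of Math.}, 67 (1958), 150--171.

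\bibitem{mimo1965}
J.~Milnor, J.~Moore. On the structure of Hopf algebras. \emph{Ann. of Math.},
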